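# Singular sets of functions that are ultradifferentiable in lower dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rainer showed that a smooth function on $\mathbb R^n$ can belong to a quasianalytic class along every lower-dimensional plot, yet fail to belong to it near one point. We determine how large the set of failure can be. For Roumieu classes tested in dimension $m$, every closed nowhere dense subset of an analytic submanifold of codimension $m$ occurs. The examples are real analytic off that set and can be taken in any larger Denjoy–Carleman class. Conversely, an arbitrary function that passes the test belongs to the class outside countably many nowhere dense pieces of Lipschitz graphs of codimension $m$. For Beurling classes every closed set occurs, including $\mathbb R^n$.

## 1. Introduction

### 1.1. The classes

For a positive sequence $M=(M_k)$, a set $E\subset\mathbb R^n$ and $\rho>0$, put
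$$\|f\|^M_{E,\rho}=\sup_{x\in E,\ \alpha\in\mathbb N^n}\frac{|\partial^\alpha f(x)|}{\rho^{|\alpha|}\,|\alpha|!\,M_{|\alpha|}}.$$
A smooth function is of *Roumieu class* $\mathcal E^{\{M\}}$ if, on each compact set, this quantity is finite for some $\rho$. It is of *Beurling class* $\mathcal E^{(M)}$ if it is finite for all $\rho$. A *weight* is a log-convex positive sequence with $M_0=1$ and $M_k^{1/k}\to\infty$. It is *quasianalytic* if $\sum M_k/((k+1)M_{k+1})=\infty$.

To treat all the usual classes together, define a *scale* to be a family $\mathfrak M=(M^\rho)_{\rho>0}$ of weights with $M^\rho\le M^\sigma$ for $\rho\le\sigma$. Write
$$|f|_{E,\rho}=\|f\|^{M^\rho}_{E,\rho}.$$
This is nonincreasing in $\rho$. Define $\mathcal E^{\{\mathfrak M\}}$ and $\mathcal E^{(\mathfrak M)}$ as above, using these seminorms. The scale is *quasianalytic* if every $M^\rho$ is. It is *derivable* if for each $\rho$ there are $\sigma,C$ with $M^\rho_{k+1}\le C^{k+1}M^\sigma_k$ for all $k$.

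Constant scales give the Denjoy–Carleman classes. The Braun–Meise–Taylor classes $\mathcal E^{\{\omega\}}$ and $\mathcal E^{(\omega)}$ of a concave weight function $\omega(t)=o(t)$ also come from a scale (§2.1).

For a class $\mathcal C$, let $\operatorname{Sing}_{\mathcal C}f$ be the set of points that have no neighbourhood on which $f$ is of class $\mathcal C$. It is closed in the domain of $f$.

### 1.2. Previous results

By theorems of Bochnak and Siciak, a smooth function that is analytic on all lines is analytic, and so is any function that is analytic on all affine 2-planes (see [BS]). Jaffe [J] showed that curves do not suffice to test a quasianalytic class $\mathcal E^{\{M\}}$. The strongest general result I know is the following.

**Theorem (Rainer [R, Theorems 1–4]).** *Let $\mathcal C$ be one of the classes $\mathcal E^{\{M\}},\mathcal E^{(M)},\mathcal E^{\{\omega\}},\mathcal E^{(\omega)}$ above, and assume it is quasianalytic. For $n\ge2$ and any positive sequence $N$, there is $f\in C^\infty(\mathbb R^n)\setminus\mathcal E^{\{N\}}(\mathbb R^n)$, of class $\mathcal C$ off $0$, such that $f\circ p\in\mathcal C$ for all $\mathcal C$-maps $p$ in fewer than $n$ variables.*

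In the plane, and for quasianalytic $\mathcal E^{\{M\}}$ closed under differentiation, Belotto da Silva, Bierstone and Kiro [BBK] found a function in the Roumieu class of $(M_k^2)$, but not in $\mathcal E^{\{M\}}$, that becomes $\mathcal E^{\{M\}}$ after blowing up the origin. For certain weights, Belotto da Silva and Kiro [BK] recently found smooth functions outside the class that are quotients of a function in the class by $y^{2a}+x^{2b}$.

These examples are singular at one point. For tests of dimension $m$, adding dummy variables to Rainer's example on $\mathbb R^{m+1}$ gives a singular set of dimension $n-m-1$. I know of no larger example, and of no upper bound for the Hausdorff dimension in these classes.

### 1.3. New results

Call a set *tame* if it is definable in some polynomially bounded o-minimal expansion of $\mathbb R_{\rm an}$. A *tame $m$-plot* is a smooth map $p$ from an open subset of some $\mathbb R^l$ to $\mathbb R^n$ such that $p(Q)$ is tame of dimension at most $m$ for every compact box $Q$ in its domain. Every map of rank everywhere at most $m$ that belongs to the class of some quasianalytic scale is a tame $m$-plot (§2.3).

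Throughout, $1\le m<n$ and $\mathfrak M$ is an arbitrary scale.

**Theorem A.** *Let $S\subset\mathbb R^n$ be a nonempty closed set that is a nowhere dense subset of a real analytic submanifold of dimension $n-m$. Let $N$ be a positive sequence, and let $L$ be any weight with $\sup_{k\ge1}(L_k/N_k)^{1/k}=\infty$. Then there is $f\in\mathcal E^{(L)}(\mathbb R^n)$ with the following properties.*

1. *$f$ is real analytic off $S$, and is not of class $\mathcal E^{\{N\}}$ near any point of $S$.*
2. *$|f|_{X,\rho}<\infty$ for every $\rho>0$ and every compact tame set $X$ with $\dim X\le m$.*
3. *For both $\mathcal C=\mathcal E^{\{\mathfrak M\}}$ and $\mathcal C=\mathcal E^{(\mathfrak M)}$, we have $f\circ p\in\mathcal C$ for every tame $m$-plot $p$ of class $\mathcal C$.*

*There is also a function on $\mathbb R^n$ that satisfies (3), is real analytic off $S$, and is unbounded near every point of $S$.*

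The case $m=n-1$, $S=\{0\}$ contains Rainer's four theorems. Even in that case, Theorem A adds analyticity off $0$ and an arbitrarily small loss of regularity. The condition on $L$ is necessary, since otherwise $\mathcal E^{(L)}\subset\mathcal E^{\{N\}}$.

The next theorem shows that the sets in Theorem A are as large as possible. It is a Bochnak–Siciak theorem with an exceptional set, and it assumes neither continuity nor measurability.

**Theorem B.** *Let $U\subset\mathbb R^n$ be open. Let $f:U\to\mathbb R$ be any function whose restriction to every affine $m$-plane is of class $\mathcal C=\mathcal E^{\{\mathfrak M\}}$. If $m=1$, assume also either that $\mathfrak M$ is derivable, or that $f$ is of class $\mathcal C$ along all polynomial curves of degree at most $2$.*

*Then $\operatorname{Sing}_{\mathcal C}f$ is a countable union of sets, each congruent to the graph of a Lipschitz map $K\to\mathbb R^m$ with $K\subset\mathbb R^{n-m}$ compact and nowhere dense.*

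**Corollary.** *Let $\mathfrak M$ be quasianalytic and $\mathcal C=\mathcal E^{\{\mathfrak M\}}$. Consider the smooth functions $f$ on $\mathbb R^n$ that are of class $\mathcal C$ along all $\mathcal C$-maps in $m$ variables.*

- *The largest Hausdorff dimension of $\operatorname{Sing}_{\mathcal C}f$ is exactly $n-m$. Its $(n-m)$-dimensional Hausdorff measure is always $\sigma$-finite and can be positive.*
- *The largest topological dimension of $\operatorname{Sing}_{\mathcal C}f$ is exactly $n-m-1$.*
- *For $m=n-1$, a compact metric space is homeomorphic to some $\operatorname{Sing}_{\mathcal C}f$ if and only if it is totally disconnected.*

For Beurling classes there is no restriction at all.

**Theorem C.** *Let $m=n-1$, and let $S\subset\mathbb R^n$ be any closed set. There is $f\in\mathcal E^{\{\mathfrak M\}}(\mathbb R^n)$, real analytic off $S$ and satisfying (2) and (3) of Theorem A, with $\operatorname{Sing}_{\mathcal E^{(\mathfrak M)}}f=S$.*

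In particular, a function can belong to a quasianalytic Beurling class along every lower-dimensional plot, and belong to it on no nonempty open set.

**Sources of the methods.** Summing rational peaks goes back to Borel and is used in [J, R, BBK]. Placing them by means of iterated flat functions is the idea of [R], following [J]. Theorem B is modelled on Slobodnik's theorem [S] on discontinuities of functions that are continuous on all lines; see also [CG, Z]. The hidden sets of §3 are analogous to the "miserable" sets of Banakh and Maslyuchenko [BM]. Lemma 2 is a form of the valuation inequality for polynomially bounded structures. Lemma 5 is a variant of Browder's theorem on separate analyticity [Br].

## 2. Preliminaries

### 2.1. Weight functions

Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, increasing and concave, with $\omega(0)=0$, $\log t=o(\omega(t))$, $\omega(t)=o(t)$, and $\omega(e^t)$ convex. The Braun–Meise–Taylor classes are defined by the bounds $|\partial^\alpha f|\le CW^\rho_{|\alpha|}$, where $W_k^\rho=\sup_{t\ge1}t^ke^{-\omega(t)/\rho}$. Put
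$$M^\rho_k=\sup_{u>0}u^ke^{-\omega(ku)/\rho}.$$
Concavity of $\omega$ makes $M^\rho$ log-convex, and $\omega(t)=o(t)$ gives $(M_k^\rho)^{1/k}\to\infty$. So this is a scale.

We have $W_k^\rho\le k^kM_k^\rho\le e^{\omega(1)/\rho}W^\rho_k$. Since $\omega(2t)\le2\omega(t)$, exponential factors in $k$ are absorbed by changing $\rho$. Hence the scale defines exactly $\mathcal E^{\{\omega\}}$ and $\mathcal E^{(\omega)}$. It is derivable because $\log t=o(\omega(t))$. It is quasianalytic when $\mathcal E^{\{\omega\}}$ is, because $\mathcal E^{\{M^\rho\}}\subset\mathcal E^{\{\omega\}}$.

### 2.2. Composition

The following estimate is standard.

**Lemma 1.** *Let $M$ be a weight. Let $p=(p_1,\dots,p_n)$ be smooth near a set $E$, with $\|p_i\|^M_{E,\sigma}\le H$, and let $f$ be smooth near $p(E)$. Then*
$$\|f\circ p\|^M_{E,\ \sigma(1+nHM_1\rho)}\le\|f\|^M_{p(E),\rho}.$$

*Proof.* Log-convexity gives $M_aM_b\le M_1M_{a+b-1}$ for $a,b\ge1$. Hence $M_jM_{k_1}\cdots M_{k_j}\le M_1^jM_k$ whenever $k_i\ge1$ and $\sum k_i=k$. Apply Faà di Bruno's formula, with $\ell^1$ norms on vectors. For $|\beta|=k\ge1$ it gives, on $E$,
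$$\frac{|\partial^\beta(f\circ p)|}{k!}\le\|f\|^M_{p(E),\rho}\,\sigma^kM_k\sum_{j=1}^k\binom{k-1}{j-1}(nHM_1\rho)^j.$$
The sum is at most $(1+nHM_1\rho)^k$. ∎

In particular, suppose $|p_i|_{Q,\sigma}<\infty$ for all $i$. Taking $M=M^\sigma$ and a small enough $\rho\le\sigma$, independent of $f$, we get
$$|f\circ p|_{Q,2\sigma}\le|f|_{p(Q),\rho}.\tag{2.1}$$
Thus (2) implies (3) in Theorem A.

### 2.3. Tame sets

We use elementary o-minimal dimension theory [DM] and two published theorems.

**(T1)** (Rolin–Speissegger–Wilkie [RSW].) For a quasianalytic weight $M$, the expansion of the real field by the restrictions of $\mathcal E^{\{M\}}$-functions to compact boxes is o-minimal and polynomially bounded.

This structure expands $\mathbb R_{\rm an}$. If $p$ is of class $\mathcal E^{\{M\}}$ near a box $Q$ and has rank at most $m$, then by Sard's theorem every coordinate projection of $p(Q)$ to $\mathbb R^{m+1}$ is null. So $p(Q)$ is tame of dimension at most $m$, as asserted in §1.3.

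**(T2)** (Miller's uniform asymptotics [M, Proposition 5.2]; see also [DM, §4].) Let $h:\mathbb R^{q-1}\times\mathbb R\to(0,\infty)$ be definable in a polynomially bounded o-minimal structure. There is one integer $d$ such that, for every $y'$, we have $h(y',t)\ge t^d$ for all sufficiently small $t>0$. The threshold for $t$ may depend on $y'$.

## 3. Balls that tame sets miss

Put $\theta(t)=e^{-1/t}$. Call a sequence $y^j\in(0,\infty)^q$ *steep* if $y_1^j\to0$ and $y^j_{i+1}\le\theta(y_i^j)$ for $i<q$. All its coordinates then tend to $0$.

**Lemma 2.** *Fix a polynomially bounded o-minimal structure and a steep sequence $(y^j)$ in $\mathbb R^q$.*

*(a) If $h:\mathbb R^q\to(0,\infty)$ is definable, there is $d$ with $h(y^j)\ge(y_q^j)^d$ for all large $j$.*

*(b) If $Y\subset\mathbb R^q$ is definable and $\dim Y<q$, then $y^j\notin Y$ for all large $j$.*

*Proof.* We induct on $q$. For $q=1$, (a) is (T2), and (b) holds because $Y$ is finite. Let $q>1$ and write $y=(y',y_q)$. For every positive definable function $e$ on $\mathbb R^{q-1}$, the inductive hypothesis (a) gives $d'$ such that
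$$e(y'^j)\ge(y^j_{q-1})^{d'}>\theta(y^j_{q-1})\ge y_q^j\qquad\text{for large }j.\tag{3.1}$$

For (a), take $d$ from (T2) and apply (3.1) to
$$e(y')=\sup\{\varepsilon\in(0,1]:h(y',t)\ge t^d\text{ for all }0<t<\varepsilon\}.$$

For (b), let $Y'$ be the set of $y'$ whose fibre $Y_{y'}$ is infinite. It is definable and $\dim Y'<q-1$. Hence $y'^j\notin Y'$ for large $j$. For $y'\notin Y'$, let $e(y')$ be the least positive element of $Y_{y'}\cup\{1\}$, and put $e=1$ on $Y'$. Then (3.1) shows that $y^j\notin Y$ for large $j$. ∎

Call a nonempty closed set $S\subset\mathbb R^n$ *$m$-hidden* if there are open balls $B_j$, with centres $a_j$, such that:

- the set of cluster points of the sequence $(a_j)$ is $S$;
- every compact tame set of dimension at most $m$ meets $B_j$ for only finitely many $j$.

**Proposition 3.** *Every set $S$ as in Theorem A is $m$-hidden.*

*Proof.* First suppose that $S$ is compact and lies in the domain $G$ of an analytic chart $(x,y):G\to\mathbb R^{n-m}\times\mathbb R^m$, definable in $\mathbb R_{\rm an}$, in which the submanifold is $\{y=0\}$. Then $K=x(S)$ is compact and nowhere dense. Let $\Omega\subset G$ be the open set defined by
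$$x\notin K,\qquad 0<y_1<\theta(\operatorname{dist}(x,K)),\qquad 0<y_{i+1}<\theta(y_i)\quad(i<m).$$
Since $K$ is nowhere dense, $S\subset\overline\Omega$. Let $(s_j)$ run through a countable dense subset of $S$, taking each value infinitely often. Choose balls $B_j\subset\Omega\cap B(s_j,1/j)$. Their centres have cluster set $S$.

Suppose that a tame set $X$ with $\dim X\le m$ meets infinitely many $B_j$. Then some sequence $z_l\in X\cap\Omega$ converges to a point $s\in S$. Define
$$\Phi:G\to\mathbb R^{m+1},\qquad\Phi(z)=\bigl(|x(z)-x(s)|,\ y(z)\bigr).$$
We have $|x(z_l)-x(s)|\ge\operatorname{dist}(x(z_l),K)>0$, and $\theta$ is increasing. So $(\Phi(z_l))$ is steep. But it lies in the tame set $\Phi(X\cap G)$, which has dimension at most $m$. This contradicts Lemma 2(b).

In general, $S$ is a locally finite union of compact sets $S_i$ of this kind. The balls constructed for $S_i$ lie within distance $1$ of $S_i$. A bounded set therefore meets balls from only finitely many of these families, and the union of the families works for $S$. ∎

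## 4. Proofs of Theorems A and C

### 4.1. Peaks

Let $b(z)=\frac14(1+z_1)/(1+z_1^2+\dots+z_n^2)$, and put $\langle x\rangle=(1+|x|^2)^{1/2}$. For $x\in\mathbb R^n$ and $w\in\mathbb C^n$ with $|w|\le\langle x\rangle/4$, we have
$$\Bigl|1+\sum(x_i+w_i)^2\Bigr|\ge\tfrac7{16}\langle x\rangle^2,\qquad|1+x_1+w_1|\le\tfrac74\langle x\rangle.$$
So $|b(x+w)|\le1/\langle x\rangle$. With $\kappa=4\sqrt n$, Cauchy's estimates give $|\partial^\alpha b(x)|\le\kappa^{|\alpha|}|\alpha|!\,\langle x\rangle^{-|\alpha|-1}$. Also, every Taylor coefficient of $(1+t)/(1+t^2)$ at $0$ is $\pm1$. Hence $b_{a,\lambda}(x)=b(\lambda(x-a))$ satisfies
$$|\partial^\alpha b_{a,\lambda}(x)|\le(\kappa\lambda)^{|\alpha|}|\alpha|!,\qquad|\partial_1^kb_{a,\lambda}(a)|=\tfrac14\lambda^kk!,\tag{4.1}$$
$$|\partial^\alpha b_{a,\lambda}(x)|\le\lambda^{-1}\kappa^{|\alpha|}|\alpha|!\,|x-a|^{-|\alpha|-1}.\tag{4.2}$$

Recall that $M_k^{1/k}\to\infty$ for every weight $M$. By (4.1), all the norms $\|b_{a,\lambda}\|^M_{\mathbb R^n,\rho}$ are therefore finite. By (4.2), for every ball $B$ centred at $a$ and every $\rho>0$,
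$$|b_{a,\lambda}|_{\mathbb R^n\setminus B,\rho}\to0\qquad(\lambda\to\infty).\tag{4.3}$$

**Lemma 4.** *Let $L$ be a weight, $B$ a ball centred at $a$, and $\varepsilon,\rho>0$. For every sufficiently large $k$ there is a multiple $u$ of some $b_{a,\lambda}$ such that*

*(P1)* $\|u\|^L_{\mathbb R^n,\varepsilon}\le1$;

*(P2)* $|\partial_1^ku(a)|=\frac14(\varepsilon/\kappa)^k\,k!\,L_k$;

*(P3)* $|u|_{\mathbb R^n\setminus B,\rho}\le1$;

*(P4)* $|\partial^\alpha u(x)|\le\kappa^{|\alpha|}|\alpha|!\,|x-a|^{-|\alpha|-1}$ *for all $\alpha$ and $x\ne a$.*

*Proof.* Put $\mu_k=L_{k+1}/L_k$ and $\gamma_k=L_k\mu_k^{-k}$. Then $\mu_k\to\infty$. Log-convexity gives $\gamma_k\mu_k^l\le L_l$ for all $l$, with equality for $l=k$. In particular $\gamma_k\le1$. Take $u=\gamma_kb_{a,\lambda}$ with $\lambda=\varepsilon\mu_k/\kappa$. Then (4.1) gives (P1) and (P2). For large $k$, (4.3) gives (P3) and (4.2) gives (P4). ∎

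We use the Banach–Steinhaus theorem in the following form.

**(U)** Let $\nu:\ell^1\to[0,\infty]$ be a supremum of absolute values of continuous linear functionals. If $\nu$ is unbounded on the standard unit vectors, then $\nu=\infty$ on a residual set.

### 4.2. Proof of Theorem A

We use only that $S$ is $m$-hidden. Let $B_j$ and $a_j$ be as in that definition. Apply Lemma 4 to $B_j$ with $\varepsilon=\rho=1/j$. Choose a large $k=k_j\ge1$ with $(L_k/N_k)^{1/k}\ge\kappa j^2$, and call the resulting function $u_j$. For $c\in\ell^1$ put $f_c=\sum c_ju_j$.

Fix $\rho>0$. By (P1), $\|u_j\|^L_{\mathbb R^n,\rho}\le1$ for $j\ge1/\rho$. The finitely many other terms have finite norm. Hence the series converges with all derivatives, and $f_c\in\mathcal E^{(L)}(\mathbb R^n)$.

Let $X$ be compact and tame, with $\dim X\le m$. For large $j$ we have $X\cap B_j=\emptyset$ and $j\ge1/\rho$, so $|u_j|_{X,\rho}\le1$ by (P3). This proves (2), and hence (3).

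A point outside $S$ has a neighbourhood whose distance from $a_j$ is at least some $\delta>0$ for all large $j$. By (P4), $f_c$ is analytic on that neighbourhood.

Finally, let $O$ be an open ball that meets $S$, and let $\rho$ be a positive integer. Infinitely many $a_j$ lie in $O$. For those with $j\ge\rho$, (P2) gives
$$\|u_j\|^N_{O,\rho}\ge\tfrac14(j/\rho)^{k_j}\ge j/(4\rho).$$
By (U), $\|f_c\|^N_{O,\rho}=\infty$ for a residual set of $c$. Intersect these sets over all $\rho$ and all rational balls $O$ meeting $S$. Any $c$ in the intersection gives (1).

For the last assertion, take instead $u_j=j\,b_{a_j,\lambda_j}$. By (4.3), we may choose $\lambda_j\ge j$ so large that $|u_j|_{\mathbb R^n\setminus B_j,1/j}\le1$. Then (P4) holds, and $\sup_j|u_j|_{X,\rho}<\infty$ for all $X$ and $\rho$ as above.

Taking $X$ to be a point shows that $f_c(x)=\sum c_ju_j(x)$ is defined for every $x$ and is continuous in $c$. As before, $f_c$ is analytic off $S$. Applying (2.1) to each $u_j$ and summing gives (3). Since $u_j(a_j)=j/4$, we can apply (U) to $\nu(c)=\sup_O|f_c|$. For a residual set of $c$, the function $f_c$ is therefore unbounded on every open ball meeting $S$. ∎

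### 4.3. Proof of Theorem C

We may assume $S\neq\emptyset$. Let $(s_i)_{i\ge1}$ be a dense sequence in $S$. A point is nowhere dense in a line. So the proof of Proposition 3 gives, for each $i$, balls $B_{ij}$ ($j\ge1$) of which each compact tame set of dimension less than $n$ meets only finitely many. After discarding the first $i$ of them, we have $B_{ij}\subset B(s_i,1/(i+j))$. Let $a_{ij}$ be the centres.

Apply Lemma 4 to $B_{ij}$ with $L=M^{1/i}$, $\varepsilon=1/i$, $\rho=1/j$ and some $k\ge j$. Put $\rho_i=1/(2\kappa i)$. Since $M^{\rho_i}\le M^{1/i}$, the resulting functions satisfy
$$|u_{ij}|_{\mathbb R^n,1/i}\le1,\qquad|u_{ij}|_{\mathbb R^n\setminus B_{ij},1/j}\le1,\qquad|u_{ij}|_{\{a_{ij}\},\rho_i}\ge2^{j-2}.\tag{4.4}$$

For summable $(c_{ij})$, put $f_c=\sum c_{ij}u_{ij}$. The first inequality gives $f_c\in\mathcal E^{\{\mathfrak M\}}(\mathbb R^n)$. For each $\delta>0$, all but finitely many $a_{ij}$ lie within $\delta$ of $S$. So $f_c$ is analytic off $S$, by (P4).

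Fix $X$ and $\rho$ as in (2). By (4.4), $|u_{ij}|_{X,\rho}\le1$ if $i\ge1/\rho$. The same bound holds if $j\ge1/\rho$ and $B_{ij}\cap X=\emptyset$. These two cases cover all but finitely many pairs $(i,j)$. So (2) and (3) hold.

By the third inequality in (4.4) and (U), there is $c$ with $|f_c|_{B(s_i,1/l),\rho_i}=\infty$ for all $i,l\ge1$. The Beurling singular set of $f_c$ is closed, contains every $s_i$, and lies in $S$. It therefore equals $S$. ∎

## 5. Proof of Theorem B

Write $d_v^kg(x)=\partial_t^kg(x+tv)|_{t=0}$. We will use the following elementary fact. For a smooth function on an open interval, the bound $|g^{(k)}|\le C$ is equivalent to the bound $|\Delta_h^kg|\le C|h|^k$ on all its $k$-th finite differences. Such bounds therefore pass to smooth pointwise limits.

### 5.1. Two regularity lemmas

In both lemmas, $O\subset\mathbb R^n$ is an open ball, $Z\subset O$ is relatively closed and nowhere dense, $M$ is a weight, and $g:O\to\mathbb R$ is smooth on every line.

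**Lemma 5.** *Suppose $|\partial_i^kg|\le A^{k+1}k!M_k$ on $O\setminus Z$ for all $i$ and $k$. Then $g\in C^\infty(O)$. On each compact subset of $O$ there is $C$ with*
$$|\partial^\alpha g|\le C^{|\alpha|+1}|\alpha|!\,M_{|\alpha|+n+1}\qquad\text{for all }\alpha.$$

*Proof.* Replacing $M_k$ by $M_k/M_1^k$ and changing $A$, we may assume that $M$ is nondecreasing.

*Continuity.* The bounds for $k=1$ show that $g$ is locally $H$-Lipschitz on $O\setminus Z$, for a fixed $H$. For $x\in O$, let $G_x$ be the set of $z\in O$ such that $x+t(z-x)\notin Z$ for all rational $t\in(0,1]$. This set is residual in $O$. For $z\in G_x$, the derivative of $t\mapsto g(x+t(z-x))$ is bounded by $H|z-x|$ at those rational $t$, and hence on $[0,1]$. So $|g(z)-g(x)|\le H|z-x|$. Given $x,y\in O$, let $z\in G_x\cap G_y$ tend to $y$. This gives $|g(x)-g(y)|\le H|x-y|$.

*The bounds hold on all of $O$.* For a residual set of $x$, the set $x+\mathbb Qe_i$ misses $Z$. The bounds on $\partial_i^kg$ then hold on $O\cap(x+\mathbb Re_i)$. By continuity of $g$ and the fact about finite differences, they hold on every line parallel to $e_i$.

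*Mixed derivatives.* Given a compact $K\subset O$, take smooth cutoffs $\chi_k$ that equal $1$ near $K$, are supported in a fixed compact subset of $O$, and satisfy $|\partial^\beta\chi_k|\le(C_1k)^{|\beta|}$ for $|\beta|\le k$ [H, Theorem 1.4.2]. Leibniz's rule gives $|\partial_i^k(\chi_kg)|\le C_2^{k+1}k^kM_k$. Integrating by parts along coordinate lines, we obtain
$$(1+|\xi|)^k\,|\widehat{\chi_kg}(\xi)|\le C_3^{k+1}k^kM_k.$$
Fourier inversion with $k=|\alpha|+n+1$ proves both assertions. ∎

**Lemma 6.** *Suppose $g$ is smooth on $O\setminus Z$, and let $\mathcal V\subset\mathbb R^n$ be nonempty and open. Suppose that, for all $x\in O\setminus Z$ and all $k$, the function $v\mapsto d_v^kg(x)$ is the degree $k$ part of a polynomial of degree at most $k$ that is bounded by $A^{k+1}k!M_k$ on $\mathcal V$. Then $g\in\mathcal E^{\{M\}}(O)$.*

*Proof.* Fix a cube in $\mathcal V$. By Bernstein's growth inequality in each variable, a polynomial of degree at most $k$ that is bounded by $1$ on this cube is bounded by $C^k$ on the unit polydisc. Its coefficients are then at most $C^k$.

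Since $d_v^kg=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\partial^\alpha g\,v^\alpha$, we get $|\partial^\alpha g|\le A(AC)^{|\alpha|}|\alpha|!M_{|\alpha|}$ on $O\setminus Z$. By Lemma 5, $g$ is smooth on $O$. The bounds extend to $O$ by density. ∎

The polynomials in Lemma 6 will come from the following observation.

**(∗)** Let $p$ be smooth near $t$, and let $g$ be smooth near $x=p(t)$. Let $\phi$ be a smooth scalar function with $\phi(t)=0$ and $\partial_i\phi(t)=1$. Then
$$v\mapsto\partial_i^k[g\circ(p+\phi v)](t)$$
is a polynomial of degree at most $k$, and its degree $k$ part is $d_v^kg(x)$.

Indeed, each term in Faà di Bruno's formula is $g^{(j)}(x)$, with $j\le k$, applied to $j$ vectors that are affine in $v$. The term with $j=k$ is $d^k_{\partial_ip(t)+v}\,g(x)$.

### 5.2. The proof

Let $f$ be as in Theorem B, and put $S=\operatorname{Sing}_{\mathcal C}f$. Note that $f$ is of class $\mathcal C$ on every line.

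**Step 1: $S$ is nowhere dense.**

We first show, by induction on $n$, that a separately $C^1$ function on a nondegenerate compact box is Lipschitz on some nondegenerate subbox. This is clear for $n=1$. For $n>1$, write the box as $Q\times I$, and list the nondegenerate rational subboxes $Q_i$ of $Q$. The sets
$$\{y\in I:f(\cdot,y)\text{ is }j\text{-Lipschitz on }Q_i\}$$
are closed, and they cover $I$ by induction. By Baire's theorem, one of them contains a nondegenerate compact interval $J$. For that $i$, the sets
$$\{x\in Q_i:f(x,\cdot)\text{ is }l\text{-Lipschitz on }J\}$$
are closed and cover $Q_i$. One of them contains a nondegenerate box $Q'$, and $f$ is Lipschitz on $Q'\times J$.

So every ball in $U$ contains a ball $O$ on which $f$ is continuous. Consider the open set of pairs $(x,v)$ with $x+[-1,1]v\subset O$. For $\rho=1,2,\dots$, the condition
$$|t\mapsto f(x+tv)|_{(-1,1),\rho}\le\rho$$
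defines a relatively closed subset, by the fact about finite differences. These subsets cover. Baire's theorem gives $\rho$ and balls $O'$, $\mathcal V$ such that
$$|d_v^kf(x)|\le\rho^{k+1}k!M_k^\rho\qquad(x\in O',\ v\in\mathcal V,\ k\ge0).$$
Apply Lemma 5 locally, with $Z=\emptyset$, in linear coordinates whose basis vectors lie in $\mathcal V$. It shows that $f$ is smooth on $O'$. Lemma 6 then gives $O'\cap S=\emptyset$.

**Step 2: uniform bounds on families of test maps.**

If $m=1$ and $f$ is of class $\mathcal C$ along quadratic curves, let $\mathcal P$ be the space of polynomial maps $\mathbb R\to\mathbb R^n$ of degree at most $2$. Otherwise let $\mathcal P$ be the space of affine maps $\mathbb R^m\to\mathbb R^n$. Let $D$ be the open unit ball of $\mathbb R^m$, and let $\mathcal P_U$ be the open set of $p\in\mathcal P$ with $p(\overline D)\subset U$. Call $p\in\mathcal P_U$ *$\rho$-good* if
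$$|f\circ p|_{D\setminus p^{-1}(S),\ \rho}\le\rho.$$

Every $p\in\mathcal P_U$ is $\rho$-good for some integer $\rho$. The $\rho$-good maps form a closed subset of $\mathcal P_U$. Indeed, suppose $p_l\to p$ and $p(t)\notin S$. Then $p_l(t)\notin S$ for large $l$, and each derivative of $f\circ p_l$ at $t$ converges to that of $f\circ p$.

By Baire's theorem, every nonempty locally compact subset of $\mathcal P_U$ has a nonempty relatively open subset whose members are all $\rho$-good for a single $\rho$.

**Step 3: $S$ contains no set congruent to the graph of a continuous map $\gamma:B\to\mathbb R^m$, where $B\subset\mathbb R^{n-m}$ is an open ball.**

Suppose it does, and use the corresponding coordinates. Take $x_0\in B$, and take $\eta>0$ so small that $p_0(t)=(x_0,\gamma(x_0)+\eta t)$ lies in $\mathcal P_U$. For $p=(p',p'')$ close to $p_0$, the map
$$t\mapsto t-\eta^{-1}\bigl(p''(t)-\gamma(p'(t))\bigr)$$
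sends $\overline D$ into $D$. By Brouwer's theorem it has a fixed point $t\in D$, and then $p(t)\in S$.

By Step 2, we can choose such a $p$ in the interior of the set of $\rho$-good maps, for some $\rho$. For $(x,v)$ near $(p(t),0)$, the map
$$u\mapsto p(u)+x-p(t)+(u_1-t_1)v$$
is $\rho$-good and sends $t$ to $x$. By (∗) and Step 1, Lemma 6 applies on a ball $O$ about $p(t)$, with $Z=S\cap O$. It gives $p(t)\notin S$, a contradiction.

From now on, a *Lipschitz graph* is the graph of a Lipschitz map $V^\perp\to V$, where $V$ is an $m$-dimensional linear subspace. A *portion* of a set is a nonempty relatively open subset.

**Step 4: every nonempty relatively closed $F\subset S$ has a portion contained in a Lipschitz graph.**

Suppose not. Apply Step 2 to $\{p\in\mathcal P_U:p(0)\in F\}$. We obtain $\rho$, a portion $F'$ of $F$, and a nonempty open set $\mathcal Q\subset\{q\in\mathcal P:q(0)=0\}$, such that $s+q$ is $\rho$-good for all $s\in F'$ and $q\in\mathcal Q$.

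Choose $q_0\in\mathcal Q$ with $dq_0(0)$ injective, and let $V$ be the image of $dq_0(0)$. Write $z=z_V+z_\perp$ for the orthogonal decomposition. We claim that, for small $\eta>0$, every $z$ with
$$0<|z|<\eta,\qquad|z_\perp|\le\eta|z_V|\tag{5.1}$$
equals $q(t)$ for some $q\in\mathcal Q$ and $t\in D\setminus\{0\}$. To see this, define $t$ by $dq_0(0)t=z_V$. Then $0<|t|\le C\eta$ and $|z-q_0(t)|\le C\eta|t|$, with $C$ depending only on $q_0$. So we may take
$$q(u)=q_0(u)+\frac{u\cdot t}{|t|^2}\bigl(z-q_0(t)\bigr).$$

Shrink $F'$ to have diameter less than $\eta$. If no difference of two points of $F'$ satisfied (5.1), then $F'$ would be the graph of a $(1/\eta)$-Lipschitz map from a subset of $V^\perp$ to $V$. Such a map has a Lipschitz extension to $V^\perp$, contrary to our assumption. Hence there are $s,s'\in F'$, $q\in\mathcal Q$ and $t\in D\setminus\{0\}$ with
$$s'=s+q(t).$$
We reach a contradiction by showing that $s'\notin S$.

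*Case 1: $m\ge2$, or $\mathcal P$ consists of the quadratic curves.* If $m\ge2$, choose $e_i$ not parallel to $t$, and a linear form $\phi$ with $\phi(t)=0$ and $\phi(e_i)=1$. If $m=1$, take $\phi(u)=u(u-t)/t$. In both cases $\phi(0)=0$. For $(x,v)$ near $(s',0)$, the map
$$u\mapsto s+q(u)+\frac{u\cdot t}{|t|^2}(x-s')+\phi(u)v$$
belongs to $s+\mathcal Q$. So it is $\rho$-good, and it sends $t$ to $x$. By (∗) and Lemma 6, $s'\notin S$.

*Case 2: $m=1$, $\mathcal P$ consists of the affine maps, and $\mathfrak M$ is derivable.* For $y\in F'$ near $s$ and $x$ near $s'$, the map
$$p_{y,x}(u)=y+u(x-y)/t$$
is $\rho$-good. By assumption, no portion of $F$ lies in a hyperplane. We can therefore choose $y_1,\dots,y_n\in F'$ near $s$ such that the vectors $y_i-s'$ are linearly independent. Put
$$\ell(z)=1+\sum z_i,\qquad T(z)=\frac{s'+\sum z_iy_i}{\ell(z)}.$$
The projective map $T$ is an analytic diffeomorphism from a small ball $O$ about $0$ onto a neighbourhood of $s'$. We may assume $\ell\ge1/2$ on $O$. Since $T$ maps segments to segments, $g=f\circ T$ is smooth on every line. Moreover,
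$$g(z+\tau e_i)=(f\circ p_{y_i,T(z)})\Bigl(\frac{t\,\ell(z)}{\ell(z)+\tau}\Bigr).$$

The inner function of $\tau$ has $k$-th derivative bounded by $2^kk!$ at $\tau=0$. If $T(z)\notin S$, then $|f\circ p_{y_i,T(z)}|_{\{t\},\rho}\le\rho$. So Lemma 1 gives a constant $A$ with
$$|\partial_i^kg|\le A^{k+1}k!M_k^\rho\quad\text{on }O\setminus T^{-1}(S).$$
Lemma 5 and derivability give $g\in\mathcal C(O)$. By Lemma 1, $f=g\circ T^{-1}$ is of class $\mathcal C$ near $s'$. This completes Step 4.

**Step 5: conclusion.**

Let $G$ be the union of all open sets whose intersection with $S$ can be covered by countably many Lipschitz graphs. By Lindelöf's theorem, $S\cap G$ can be so covered. If $S\setminus G$ were nonempty, Step 4 would put a portion of it in one more Lipschitz graph. That portion would then lie in $G$, which is absurd. So countably many Lipschitz graphs cover $S$.

The intersection of $S$ with each of them is a countable union of compact sets. By Step 3, each of these compact sets projects onto a nowhere dense subset of the corresponding $V^\perp$. ∎

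## 6. Proof of the Corollary, and two remarks

*Proof of the Corollary.* Theorem B applies, because polynomial maps are of class $\mathcal C$. Each compact piece in Theorem B has finite $(n-m)$-dimensional Hausdorff measure. Each is homeomorphic to a nowhere dense compact subset of $\mathbb R^{n-m}$, so it has topological dimension at most $n-m-1$. The countable closed sum theorem gives the same bound for the union [HW, Chapters III–IV].

For the lower bounds, apply Theorem A with $N_k$ equal to the $k$-th term of the weight $M^{k+1}$. Then $\mathcal C\subset\mathcal E^{\{N\}}$, so $\operatorname{Sing}_{\mathcal C}f=S$. Both bounds are attained by $S=K\times\mathbb R^{n-m-1}\times\{0\}$, where $K\subset\mathbb R$ is a Cantor set of positive length.

For $m=n-1$, singular sets have topological dimension at most $0$, so they are totally disconnected. Conversely, every totally disconnected compact metric space embeds in a Cantor subset of a line, and Theorem A applies to its image. ∎

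**Remark 1.** The nonempty $\mathcal E^{\{\mathfrak M\}}$-singular sets of smooth functions satisfying property (2) of Theorem A are exactly the $m$-hidden sets. In particular, this family does not depend on $\mathfrak M$.

One direction is §4.2. For the other, let $(s_j)$ run through a countable dense subset of the singular set, taking each value infinitely often. Since $|f|_{B(s_j,1/j),j}=\infty$, there is a ball $B_j\subset B(s_j,1/j)$ with $|f|_{\{x\},j}>j$ for all $x\in B_j$. A set $X$ with $|f|_{X,1}<\infty$ meets only finitely many of these balls.

**Remark 2.** For the weaker property (3), I do not claim an exact description of the Roumieu singular sets. Each compact piece allowed by Theorem B does occur after the bi-Lipschitz shear that flattens its graph, by Theorem A. I do not assert that every closed countable union of such pieces occurs. The analogous converse fails for linearly continuous functions [Z].
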